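\documentclass[11pt]{amsart}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A Short Proof that Soluble Groups with Uniformly Almost Flat Coset Spaces are Virtually Nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo proved that a finitely generated soluble group is virtually nilpotent precisely when each of its finite coset spaces has diameter at least a fixed power of its size, up to a constant. We give a short proof, which includes the earlier polycyclic case of Guo and Tointon. A pigeonhole argument in a finite field replaces the structure theory of approximate groups, and groups of finite and infinite rank are treated together. Apart from basic facts about nilpotent groups, the only result we quote is Hall's theorem that simple modules for finitely generated nilpotent groups are finite.
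\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorems of Milnor \cite{Milnor} and Wolf \cite{Wolf} show that, among finitely generated soluble groups, polynomial growth characterises the virtually nilpotent ones, and Gromov \cite{Gromov} removed the solubility hypothesis. Polynomial growth also has a consequence for finite actions: if balls are small, then a large finite coset space must have large diameter. Guo and Tointon \cite{GT} asked whether this consequence is already enough to force virtual nilpotence.

Throughout, generating sets are finite, symmetric and contain the identity. If $S$ generates $G$ and $H\le G$ has finite index, then $\diam_S(G/H)$ is the least positive integer $n$ with $S^nH=G$. Given $\alpha\in(0,1]$, the group $G$ has \emph{uniformly $\alpha$-almost flat coset spaces}, or u.c.($\alpha$), if there is $\eps>0$ such that
\begin{equation}\label{eq:uc}
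\diam_S(G/H)\ge\eps[G:H]^\alpha
\end{equation}
for all $H\le G$ of finite index. It has the \emph{u.c.\ property} if it has u.c.($\alpha$) for some $\alpha$.

\begin{conjecture}[Guo--Tointon \cite{GT}]
For finitely generated residually finite groups, the u.c.\ property is equivalent to virtual nilpotence.
\end{conjecture}

Guo and Tointon settled the polycyclic case, and Guo then extended their result to all soluble groups, residually finite or not. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Guo {\cite[Theorem~1.3]{Guo}}]\label{thm:main}
Let $G$ be a finitely generated soluble group. Then $G$ has the u.c.\ property if and only if $G$ is virtually nilpotent.
\end{thm}

The proof in \cite{Guo} starts from the polycyclic case. It uses the work of Robinson and Wilson \cite{RW} on just non-polycyclic groups to reach a split extension $A\rtimes\Z^m$, and then argues separately according as $A$ has finite or infinite rank. The finite rank case, like the polycyclic case, depends on the existence of splitting primes and on the Breuillard--Green--Tao theorem on approximate groups \cite{BGT}. None of these ingredients is needed here.

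Our argument rests on one estimate, Proposition~\ref{prop:length}. Let $V$ be a finite abelian minimal normal subgroup of a group, and suppose that some element $z$ acts on $V$ as a scalar of large order. The action of $z$ generates a finite field, and the word metric puts a norm on that field. Since the u.c.\ property does not depend on the generating set, we may include many powers of $z$ among the generators, and the field then has many elements of norm at most $3$. A sum-product argument turns this into a bound on the word length of every element of $V$ by a small power of $|V|$. It follows that, in an abelian-by-nilpotent group with the u.c.\ property, every central element of the nilpotent quotient has a power acting unipotently. Inductions on Hirsch length and derived length finish the proof.

Several of the ideas have earlier sources. Coset spaces of finite affine groups are also the test spaces in \cite{GT} and \cite[Section~3]{Guo}, and the reduction of questions on soluble groups to affine groups goes back to Groves \cite{Groves}; see also Breuillard \cite{Breuillard}. The pigeonhole step in Lemma~\ref{lem:sumproduct} is a standard device from the sum-product theory begun in \cite{BKT}, which we take in the form given by Tao and Vu \cite[Section~2.8]{TV} and Glibichuk and Konyagin \cite[Section~3]{GK}. The closest analogue of Proposition~\ref{prop:length} that we know concerns the graph on $\Fp$ with edges $x\mapsto x+1$ and $x\mapsto\lambda x$. Helfgott \cite{Helfgott} explains how Konyagin's exponential sum estimates \cite{Konyagin} give it polylogarithmic diameter when $\lambda$ has order at least $\log p$. Our bound is weaker, but it is elementary, it holds over every finite field, and it needs only that the order exceed a constant.

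The paper is organised as follows. Section~2 collects the algebraic preliminaries, Section~3 contains the word length estimate, and Section~4 deduces Theorem~\ref{thm:main}.

\section{Some group and module theory}

We use the following textbook facts freely (see \cite{Robinson}). A finitely generated nilpotent group is polycyclic, hence finitely presented, and if it is infinite then it has a central element of infinite order. A finite-index subgroup of a finitely generated group is finitely generated.

An abelian normal subgroup $A$ of $G$ is written additively and regarded as a $\Z[G/A]$-module under conjugation, so that $g\cdot a$ means $gag^{-1}$. Its submodules are the normal subgroups of $G$ contained in $A$. If $G$ is finitely generated and $G/A$ is finitely presented, then $A$ is the normal closure of a finite set, and so is a finitely generated module.

\subsection{Inheritance of the u.c.\ property}

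The following observations are from \cite[Section~2]{GT}; we include the short proof.

\begin{lem}\label{lem:inherit}
The property u.c.$(\alpha)$ is independent of the generating set, and passes to quotients and to finite-index subgroups.
\end{lem}

\begin{proof}
Suppose that $G$ and $S$ satisfy \eqref{eq:uc}. Let $G_0\le G$ have finite index, allowing $G_0=G$, and let $S_0$ be any generating set of $G_0$. Choose $c$ so that $S^c$ contains $S_0$ and a left transversal for $G_0$ in $G$. If $H\le G_0$ has finite index and $S_0^nH=G_0$ with $n\ge1$, then $S^{c+cn}H=G$. Hence $2cn\ge\eps[G:H]^\alpha\ge\eps[G_0:H]^\alpha$. This deals with generating sets and finite-index subgroups. Finally, every coset space of a quotient of $G$ is a coset space of $G$.
\end{proof}

\subsection{Finite simple quotients of modules}

Our supply of finite quotients comes from the following classical theorem.

\begin{thm}[Hall \cite{Hall59}]\label{thm:hall}
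If $Q$ is a finitely generated nilpotent group, then every simple $\Z Q$-module is finite.
\end{thm}

This is a special case of the theorem, in the same paper, that finitely generated abelian-by-nilpotent groups are residually finite: a simple module $V$ is a minimal normal subgroup of $V\rtimes Q$, and so embeds in a finite quotient. We combine it with Rabinowitsch's trick from the proof of the Nullstellensatz.

\begin{lem}\label{lem:simple}
Let $Q$ be a finitely generated nilpotent group, $A$ a finitely generated $\Z Q$-module, and $\theta$ a central element of $\Z Q$. If $\theta^jA\ne0$ for all $j\ge1$, then $A$ has a finite simple quotient on which $\theta$ acts bijectively.
\end{lem}

\begin{proof}
Let $A[\theta^{-1}]$ be the module of fractions $a/\theta^j$, in which $a/\theta^j=0$ exactly when some power of $\theta$ kills $a$. It is non-zero, since otherwise a single power of $\theta$ would kill a finite generating set of $A$, and hence all of $A$. Make it a module for the finitely generated nilpotent group $Q\times\langle t\rangle\cong Q\times\Z$ by letting $t$ act as $\theta$. It is generated by the image of $A$, so it is finitely generated and has a simple quotient $V$. By Theorem~\ref{thm:hall}, $V$ is finite.

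Now $\theta$ acts on the finite set $V$ as the permutation $t$, so $t^{-1}$ acts as a positive power of $\theta$. Every $\Z Q$-submodule of $V$ is therefore invariant under $t^{\pm1}$, and $V$ is simple as a $\Z Q$-module. The image of $A$ in $V$ is a non-zero $\Z Q$-submodule, so it is all of $V$.
\end{proof}

\subsection{Centralisers as complements}

A standard observation converts these modules into coset spaces.

\begin{lem}\label{lem:complement}
Let $V$ be a finite abelian normal subgroup of a group $\Gamma$, and let $z\in\Gamma$ have central image in $\Gamma/V$. If $z-1$ acts bijectively on $V$, then $\Gamma=VC_\Gamma(z)$ and $[\Gamma:C_\Gamma(z)]=|V|$.
\end{lem}

\begin{proof}
The group $\Gamma$ acts by conjugation on the coset $Vz$. For $v\in V$ we have $vzv^{-1}=wz$ with $w=(1-z)\cdot v$, so $V$ is already transitive on this coset. The stabiliser of $z$ is $C_\Gamma(z)$, and both statements follow.
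\end{proof}

\section{Word length in a minimal normal subgroup}

\subsection{Norms on finite fields}

By a \emph{norm} on a field $F$ we mean a function $\|\cdot\|\colon F\to[0,\infty)$ such that
\[
\|0\|=0,\qquad \|x\pm y\|\le\|x\|+\|y\|,\qquad \|xy\|\le\|x\|\,\|y\|.
\]

\begin{lem}[Existence of a short line]\label{lem:sumproduct}
Let $k\ge2$ be an integer, and let $F$ be a finite field of characteristic $p$ equipped with a norm. Suppose that at least $18^{k^2}$ elements of $F$ have norm at most $3$. Then there is a non-zero $h\in F$ such that
\[
\|th\|\le k|F|^{2/k}\qquad\text{for all }t\in\Fp.
\]
\end{lem}

\begin{proof}
Write $B(r)=\{x\in F:\|x\|\le r\}$. We first choose a scale. Put $r_0=3$ and $r_{j+1}=6r_j^2$, so that $6r_j=18^{2^j}$. Since $F$ is finite and $|B(r_0)|\ge2$, there is a least $j\ge0$ with $|B(r_{j+1})|<|B(r_j)|^2$. Set $r=r_j$. The minimality of $j$ gives $|F|\ge|B(r)|\ge|B(3)|^{2^j}\ge(6r)^{k^2}$. Thus
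\begin{equation}\label{eq:scale}
|B(6r^2)|<|B(r)|^2\qquad\text{and}\qquad(2r)^k\le|F|^{1/k}.
\end{equation}

We claim that every $\xi\in\Fp$ can be written as $f/g$ with $f,g\in B(2r)$ and $g\ne0$. This is clear for $\xi=0$, so it suffices to pass from $\xi=f/g$ to $\xi+1$. The map
\[
(x,y)\longmapsto xg+y(f+g)=\bigl(x+(\xi+1)y\bigr)g
\]
sends $B(r)\times B(r)$ into $B(6r^2)$, so by \eqref{eq:scale} it is not injective. Hence there are distinct pairs $(x,y)$ and $(x',y')$ in $B(r)\times B(r)$ with $x+(\xi+1)y=x'+(\xi+1)y'$. Necessarily $y\ne y'$, and so $\xi+1=(x-x')/(y'-y)$. This proves the claim.

Apply the claim to the integer $b=\lceil p^{1/k}\rceil$, writing $b=f/g$ in $F$, and put $h=g^{k-1}$. Since $b^k\ge p$, every $t\in\{0,\dots,p-1\}$ has a base $b$ expansion $t=\sum_{i=0}^{k-1}a_ib^i$ with $0\le a_i\le b-1<p^{1/k}$. Then
\[
th=\sum_{i=0}^{k-1}a_if^ig^{k-1-i},
\]
and \eqref{eq:scale} gives $\|th\|\le kp^{1/k}(2r)^{k-1}\le k|F|^{2/k}$.
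\end{proof}

\subsection{The word length estimate}

We now apply this to the operator norm of a word metric.

\begin{prop}\label{prop:length}
Let $k\ge2$ be an integer and put $N=18^{k^2}$. Let $\Gamma$ be a group with generating set $S$, let $V$ be a finite abelian minimal normal subgroup of $\Gamma$, and let $z\in\Gamma$ have central image in $\Gamma/V$. Suppose that
\begin{enumerate}
\item[(i)] the automorphism of $V$ induced by $z$ has order at least $N$;
\item[(ii)] $S$ contains $z,z^2,\dots,z^N$ and a non-zero element of $V$.
\end{enumerate}
Then every element of $V$ has word length at most $(k|V|^{2/k}+2\log_2|V|)\log_2|V|$ with respect to $S$.
\end{prop}

\begin{proof}
Let $\lambda$ be the automorphism of $V$ induced by $z$, and let $F$ be the ring of endomorphisms of $V$ that it generates. The elements of $F$ commute with the action of $\Gamma$, so their kernels are normal in $\Gamma$. By the minimality of $V$, every non-zero element of $F$ is injective. Thus $F$ is a finite integral domain, hence a field, say of characteristic $p$. As $V$ is a non-zero vector space over $F$, we have $|F|\le|V|$. Put $d=\dim_{\Fp}V\le\log_2|V|$.

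Let $\ell$ denote word length with respect to $S$. For $v,w\in V$ and $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:length}
\ell(v\pm w)\le\ell(v)+\ell(w)\qquad\text{and}\qquad\ell(\gamma\cdot v)\le\ell(v)+2\ell(\gamma).
\end{equation}
By the first inequality, the formula
\[
\|x\|=\max_{v\in V\setminus\{0\}}\frac{\ell(xv)}{\ell(v)}
\]
defines a norm on $F$. By the second, together with (i) and (ii), the elements $\lambda,\lambda^2,\dots,\lambda^N$ have norm at most $3$ and are distinct. Let $h$ be given by Lemma~\ref{lem:sumproduct}, and take a non-zero $v_0\in S\cap V$. Then $L=\Fp hv_0$ is a line in $V$, all of whose elements have length at most $k|V|^{2/k}$.

For $j\ge0$, let $V_j$ be the sum of the lines $\gamma\cdot L$ with $\gamma\in S^j$. These subspaces increase with $j$. If $V_{j+1}=V_j$, then $V_j$ is invariant under $S$, and so equals $V$. Hence $V_{d-1}=V$, and $V$ is the sum of $d$ lines $\gamma\cdot L$ with $\ell(\gamma)<d$. By \eqref{eq:length}, every element of $V$ has length at most $d(k|V|^{2/k}+2d)$.
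\end{proof}

\begin{rem}
The stabilising chain in the last paragraph is in the spirit of Milnor's argument \cite{Milnor}, and a version of it appears in \cite[Section~4.2]{Guo}. Covering a simple module by translates of one line is also used in the study of orbital graphs of affine groups \cite{MS}. The digit expansion in Lemma~\ref{lem:sumproduct} imitates the usual way of finding short words in Baumslag--Solitar groups, as in \cite[Section~7.1]{Guo}.
\end{rem}

\section{Soluble groups: proof of the main theorem}

\subsection{The abelian-by-nilpotent case}

In this subsection, $G$ is a finitely generated group with the u.c.\ property, and $A$ is an abelian normal subgroup such that $Q=G/A$ is nilpotent.

\begin{prop}[Central elements have unipotent powers]\label{prop:unipotent}
If $z\in G$ has central image in $Q$, then $(z^e-1)^jA=0$ for some positive integers $e$ and $j$.
\end{prop}

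\begin{proof}
Suppose not. Let $G$ have u.c.($\alpha$), fix an integer $k>2/\alpha$, and put $N=18^{k^2}$. Choose a generating set $S$ of $G$ containing $z,z^2,\dots,z^N$ and a finite set $R$ that generates $A$ as a $\Z Q$-module. By Lemma~\ref{lem:inherit}, there is $\eps>0$ such that \eqref{eq:uc} holds for this $S$.

Let $m\ge N$. By Lemma~\ref{lem:simple}, $A$ has a finite simple quotient $V=A/B$ on which $z^{m!}-1$ acts bijectively. Consequently $z$ acts on $V$ with order greater than $m$, and $z-1$, being a factor of $z^{m!}-1$, acts bijectively. The subgroup $V$ is minimal normal in $\Gamma=G/B$, and some element of $R$ has non-zero image in $V$. Thus Proposition~\ref{prop:length} applies to the images of $S$ and $z$ in $\Gamma$.

Let $H\le G$ be the preimage of $C_\Gamma(zB)$. By Lemma~\ref{lem:complement}, $[G:H]=|V|$, and every left coset of $H/B$ in $\Gamma$ meets $V$. Therefore
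\[
\eps|V|^\alpha\le\diam_S(G/H)\le\bigl(k|V|^{2/k}+2\log_2|V|\bigr)\log_2|V|.
\]
Neither $\eps$ nor $k$ depends on $m$, and $|V|\to\infty$ as $m\to\infty$ because $V$ has an automorphism of order greater than $m$. Since $2/k<\alpha$, this is a contradiction.
\end{proof}

The calculation that ends the next proof is an easy instance of Hall's nilpotency criterion \cite{Hall58}. We write $\gamma_i$ for the terms of the lower central series.

\begin{prop}\label{prop:abnil}
The subgroup $A$ is contained in a nilpotent subgroup of finite index in $G$.
\end{prop}

\begin{proof}
We use induction on the Hirsch length of $Q$. If $Q$ is finite, take $A$ itself. Otherwise, choose $z\in G$ whose image in $Q$ is central and of infinite order. By Proposition~\ref{prop:unipotent}, there are $e,j\ge1$ such that $\theta=z^e-1$ satisfies $\theta^jA=0$.

Both $\theta A$ and $A_1=\langle A,z^e\rangle$ are normal in $G$. The group $A_1/\theta A$ is abelian, since $z^e$ acts trivially on $A/\theta A$, and $G/A_1$ is nilpotent of smaller Hirsch length than $Q$. By Lemma~\ref{lem:inherit}, the induction hypothesis applies to $G/\theta A$ and its subgroup $A_1/\theta A$. It gives a finite-index subgroup $G_0\le G$ containing $A$ and an integer $c\ge1$ such that $\gamma_{c+1}(G_0)\le\theta A$.

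Let $I\subseteq\Z Q$ be the additive span of the elements $g-1$ with $g\in G_0/A$. Then $[X,G_0]=IX$ for every $G_0$-invariant subgroup $X$ of $A$. As $A\le G_0$, we have $I^cA\le\gamma_{c+1}(G_0)\le\theta A$. Since $\theta$ is central in $\Z Q$, iterating gives $I^{cj}A\le\theta^jA=0$. Finally, $\gamma_{c+1}(G_0)\le A$, so $\gamma_{c+1+cj}(G_0)\le I^{cj}A=0$. Hence $G_0$ is nilpotent.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has the u.c.\ property. We use induction on the derived length, the trivial group being the base case. Let $A$ be the last non-trivial term of the derived series of $G$. By Lemma~\ref{lem:inherit} and the induction hypothesis, $G/A$ is virtually nilpotent, so there is a finite-index subgroup $G_0\le G$ containing $A$ with $G_0/A$ nilpotent. The group $G_0$ is finitely generated, and has the u.c.\ property by Lemma~\ref{lem:inherit}. By Proposition~\ref{prop:abnil} it is virtually nilpotent, and hence so is $G$.

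Conversely, suppose that $G$ is virtually nilpotent. Then $G$ has polynomial growth \cite{Wolf}: there are $C,D\ge1$ with $|S^n|\le Cn^D$ for all $n\ge1$. If $S^nH=G$, then $[G:H]\le|S^n|\le Cn^D$. Thus $G$ has u.c.($1/D$), as observed in \cite[Lemma~2.2]{GT}.
\end{proof}

\begin{rem}
The subgroups $H$ constructed in Proposition~\ref{prop:unipotent} are not normal. Our argument therefore does not address the stronger conjecture of \cite{GT}, in which \eqref{eq:uc} is assumed only for normal subgroups.
\end{rem}

\end{document}
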